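\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}

\renewcommand\leq\leqslant
\renewcommand\geq\geqslant
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cog}{\mathcal{C}}

\begin{document}

\title[On which groups have diagonal cogrowth series]{On which groups have diagonal cogrowth series, and in how many variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bishop proved that if a group is virtually $\Z^n\times F_m$, then its cogrowth series along any regular language is the diagonal of a rational series.
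We prove the converse for amenable, $3$-manifold, Coxeter, Artin, limit and free-by-cyclic groups.
The main step is to show that even D-finiteness fails, for some regular language, in every group containing a closed hyperbolic surface group.
We also reduce the number of variables in Bishop's theorem to at most $n+2$, and find the optimal number for each group.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a finite monoid generating set of a group $G$, and let $R\subseteq X^*$ be a regular language.
The \emph{cogrowth series} $C_R(z)$ enumerates, by length, the words of $R$ that evaluate to the identity.
For $R=X^*$ it is a rescaling of the Green function of the simple random walk.
One would like to know how the structure of $G$ determines the position of these series in the chain
\[
\text{rational}\ \subset\ \text{algebraic}\ \subset\ \text{diagonal of rational}\ \subset\ \text{D-finite}.
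\]

Kouksov~\cite{Kouksov} showed that the series for freely reduced words is rational only for finite groups, and every $C_R(z)$ is algebraic when $G$ is virtually free~\cite{CS,MS}.
Extending work of Elder, Rechnitzer, Janse van Rensburg and Wong~\cite{ERRW}, Bishop~\cite{Bishop} proved that every $C_R(z)$ is the diagonal of a rational series when $G$ is virtually $\Z^n\times F_m$.
Aggarwal, Elder and Rechnitzer~\cite{AER} have since studied a family of such groups in detail.

In the other direction, ordinary cogrowth series which are not D-finite were found by Garrabrant and Pak~\cite{GP} in products of free groups, by Bell and Mishna~\cite{BM} in all amenable groups of superpolynomial growth, and by Bodart~\cite{Bodart} in a virtually nilpotent group; see also Pak and Soukup~\cite{PS}.
These results leave open whether the hypothesis of Bishop's theorem is necessary.
We show that it is necessary in several large classes of groups.

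\begin{restatable}{theoremx}{ThmA}\label{thm:A}
Let $G$ be a group with a finite monoid generating set $X$.
Suppose that $G$ is an amenable group, a $3$-manifold group, a Coxeter group, an Artin group, a limit group, or a semidirect product $F_k\rtimes\Z$.
Then the following are equivalent.
\begin{enumerate}
\item $G$ is virtually $\Z^n\times F_m$ for some $n,m\geq0$.
\item $C_R(z)$ is the diagonal of a rational series for every regular $R\subseteq X^*$.
\item $C_R(z)$ is D-finite for every regular $R\subseteq X^*$.
\end{enumerate}
\end{restatable}

In particular, such a group is virtually free if and only if every $C_R(z)$ is algebraic (Corollary~\ref{cor:alg}).
Theorem~\ref{thm:A} rests on the following obstructions, which apply to all finitely generated groups.

\begin{restatable}{theoremx}{ThmB}\label{thm:B}
Suppose that a finitely generated group $G$ contains
\begin{enumerate}
\item the fundamental group of a closed orientable surface of genus at least $2$, or a central extension of such a group by $\Z$; or
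\item $\Z^2*\Z$ or $F_2\times F_2$; or
\item a finitely generated amenable group which is not virtually abelian.
\end{enumerate}
Then for every finite monoid generating set $X$ of $G$ there is a regular language $R\subseteq X^*$ such that $C_R(z)$ is not D-finite.
\end{restatable}

The principal case is (1).
We are not aware of an earlier proof that any cogrowth series of a hyperbolic surface group is even transcendental.
Our argument combines the analytic Fredholm theorem, used as in the theory of resonances, with Fomin's theorem on total positivity~\cite{Fomin}.
Case (2) is much easier, and for $F_2\times F_2$ it is essentially contained in~\cite{GP}.
Case (3) is due to Bell and Mishna, apart from a short argument for nilpotent groups.

We also strengthen the conclusion of Bishop's theorem.
The proof in~\cite{Bishop} uses $4d|X|+2$ variables, where $d$ is the index of a normal subgroup of the form $\Z^n\times F_m$.
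The right number depends on neither $d$ nor $X$.

\begin{restatable}{theoremx}{ThmC}\label{thm:C}
Let $G$ be virtually $\Z^n\times F_m$, and let $X$ be a finite monoid generating set.
Put $r=n$ if $m=0$, and $r=n+1$ otherwise.
For every regular $R\subseteq X^*$, the series $C_R(z)$ is the diagonal of a rational series in $r+1$ variables, which can be taken to be $\N$-rational if $G$ is virtually abelian.
For some $R$, no smaller number of variables suffices.
\end{restatable}

For instance, the Baumslag--Solitar groups $\mathrm{BS}(N,N)$ with $N\neq0$ need exactly three variables.
The lower bound in Theorem~\ref{thm:C} is deduced from a theorem of Harder and Kramer-Miller~\cite{HKM}.

We expect Theorem~\ref{thm:A} to hold for all finitely generated groups, but we have not proved this.
For hyperbolic groups it would follow from Theorem~\ref{thm:B} and a positive answer to Gromov's question on surface subgroups (see~\cite{Wilton}).
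Our negative results also make essential use of the choice of $R$.
They do not settle the conjecture that $C_{X^*}(z)$ is algebraic only for virtually free groups (see~\cite{AER}).

Section~\ref{sec:background} fixes notation and states the analytic and combinatorial results that we quote.
Section~\ref{sec:change} removes the dependence on the generating set.
Surface groups are treated in Section~\ref{sec:surface}, and the other obstructions in Section~\ref{sec:other}.
The three theorems are proved in Section~\ref{sec:main}.

\section{Notation and background}\label{sec:background}

\subsection{Cogrowth series}
It is convenient to allow alphabets which do not generate the group, and in which several letters have the same value.
Given a finite alphabet $Y$, a labelling $y\mapsto\overline y\in G$, and a regular language $L\subseteq Y^*$, put
\[
C_L(z)=\sum_{w\in L,\ \overline w=1}z^{|w|}.
\]
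We write $\Cog(G)$ for the set of all series obtained in this way.
We say that $G$ has \emph{property~\textup{(D)}} if every member of $\Cog(G)$ is D-finite.

\subsection{Diagonals}
A series in $\Q[[x_1,\dots,x_k]]$ is \emph{rational} if it is a quotient of polynomials whose denominator is non-zero at the origin.
It is \emph{$\N$-rational} if it can be built from $\N[x_1,\dots,x_k]$ by sums, products, and the operation $h\mapsto1/(1-h)$ for $h(0)=0$.
The \emph{diagonal} of $\sum a(i_1,\dots,i_k)x_1^{i_1}\cdots x_k^{i_k}$ is $\sum_i a(i,\dots,i)z^i$.

\begin{lemma}[Denef and Lipshitz {\cite[Theorem 6.2]{DL}}; see also \cite{Yurkevich}]\label{lem:DL}
For each algebraic series $a\in\Q[[x_1,\dots,x_k]]$ there is a rational series $b\in\Q[[x_1,\dots,x_k,y]]$ such that, for all $i_1,\dots,i_k$,
\[
[x_1^{i_1}\cdots x_k^{i_k}]\,a=[x_1^{i_1}\cdots x_k^{i_k}y^{i_1+\dots+i_k}]\,b.
\]
\end{lemma}

\begin{lemma}[Harder and Kramer-Miller \cite{HKM}]\label{lem:HKM}
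Let $r\geq1$.
The least number of variables of a rational series with diagonal
\[
{}_rF_{r-1}(\tfrac12,\dots,\tfrac12;1,\dots,1;z)=\sum_{k\geq0}4^{-rk}\binom{2k}{k}^rz^k
\]
is $r+1$.
\end{lemma}

\begin{lemma}\label{lem:section}
If $\sum a(i_1,\dots,i_k)x_1^{i_1}\cdots x_k^{i_k}$ is rational and $q_1,\dots,q_k\geq1$, then $\sum a(q_1i_1,\dots,q_ki_k)x_1^{i_1}\cdots x_k^{i_k}$ is rational.
\end{lemma}

\begin{proof}
Multiply the numerator and denominator by the conjugates of the denominator under $x_j\mapsto\xi_jx_j$, where $\xi_j^{q_j}=1$.
The denominator then lies in $\Q[x_1^{q_1},\dots,x_k^{q_k}]$.
Discard the monomials of the numerator which are not in this ring, and replace $x_j^{q_j}$ by $x_j$.
\end{proof}

\subsection{D-finite series}
A series $f(z)$ is \emph{D-finite} if it satisfies a non-trivial linear differential equation with polynomial coefficients, or equivalently if its coefficients satisfy a non-trivial linear recurrence with polynomial coefficients.
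Diagonals of rational series are D-finite~\cite{Lipshitz}, and $f(z^N)$ is D-finite if and only if $f(z)$ is.
Every meromorphic continuation of a convergent D-finite series satisfies the same differential equation.

\begin{lemma}\label{lem:fuchs}
Let $f\in\Z[[z]]$ be D-finite with positive radius of convergence.
If some continuation of $f$ is single-valued and meromorphic on a punctured disc about $z_0$, then it is meromorphic at $z_0$.
\end{lemma}

\begin{proof}
Poles occur only at the finitely many singular points of the equation, so $z_0$ is an isolated singularity.
The series $f$ is a $G$-function.
By theorems of the Chudnovskys and of Katz, its minimal differential equation has only regular singular points (see~\cite[\S3]{Andre}).
Hence the continuation grows at most polynomially at $z_0$.
\end{proof}

\subsection{Compact operators and determinants of paths}

\begin{lemma}[Analytic Fredholm theorem {\cite[Theorem VI.14]{RS}}]\label{lem:fredholm}
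Let $K(u)$ be a holomorphic family of compact operators on a Hilbert space, for $u$ in a connected open subset of $\C$.
If $1-K(u)$ is invertible for some $u$, then it is invertible outside a closed discrete set, and its inverse is meromorphic.
\end{lemma}

Consider a directed graph with weighted edges.
The weight $\mathrm{wt}(\pi)$ of a path is the product of the weights of its edges, and $W(u,v)$ is the total weight of the paths from $u$ to $v$.
The \emph{loop-erasure} of a path is the simple path obtained by deleting its loops in the order in which they are completed.

\begin{lemma}[Fomin {\cite[Theorem 6.1]{Fomin}}]\label{lem:fomin}
For distinct vertices $u_1,\dots,u_r,v_1,\dots,v_r$,
\[
\det\big(W(u_a,v_b)\big)_{a,b}=\sum_{\tau\in S_r}\operatorname{sgn}(\tau)\sum\mathrm{wt}(\pi_1)\cdots\mathrm{wt}(\pi_r).
\]
The inner sum is over the tuples of paths $\pi_a$ from $u_a$ to $v_{\tau(a)}$ such that $\pi_b$ is disjoint from the loop-erasure of $\pi_a$ whenever $a<b$.
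\end{lemma}

This is an identity of formal series in the edge weights.
It therefore holds numerically, also in infinite graphs, whenever the sums $W(u_a,v_b)$ converge absolutely.

\section{Changing the group and the generating set}\label{sec:change}

The first lemma is the coset labelling of~\cite[\S5]{Bishop}.

\begin{lemma}\label{lem:index}
If $H\leq G$, then $\Cog(H)\subseteq\Cog(G)$, with equality if $H$ has finite index.
\end{lemma}

\begin{proof}
The inclusion is clear.
Let $T\ni1$ be a finite right transversal for $H$, and let $\rho(g)\in T$ represent $Hg$.
Given a regular language $L\subseteq Y^*$ labelled in $G$, label $(t,y)\in T\times Y$ by $t\,\overline y\,\rho(t\overline y)^{-1}\in H$.
Let $L'$ consist of the words $(t_1,y_1)\cdots(t_k,y_k)$ such that $y_1\cdots y_k\in L$ and $t_{i+1}=\rho(t_i\overline{y_i})$ for $1\leq i\leq k$, where $t_1=t_{k+1}=1$.
This language is regular.
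Forgetting the $t_i$ is a bijection from $L'$ to $\{w\in L\mid\overline w\in H\}$ which preserves lengths and values, so $C_{L'}=C_L$.
\end{proof}

\begin{lemma}\label{lem:alphabet}
Let $X$ be a finite monoid generating set of an infinite group $G$.
For each $f\in\Cog(G)$ there are $N\geq1$ and a regular language $R\subseteq X^*$ with $C_R(z)=f(z^N)$.
\end{lemma}

\begin{proof}
Call a word \emph{trivial} if it represents the identity.
The lengths of trivial words in $X^*$ form a non-zero submonoid of $\N$, which contains all large multiples of its greatest common divisor $q$.
Length modulo $q$ defines a homomorphism $G\to\Z/q\Z$.
By Lemma~\ref{lem:index}, we may write $f=C_L$ with $L\subseteq Y^*$ labelled in its kernel.
Padding with trivial words, we find words $v_y\in X^*$ of a common length which represent the labels $\overline y$.

Since $G$ is infinite, $|X|\geq2$, so there are two trivial words with different first letters.
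Taking powers, we may assume that they have equal length.
By concatenating them we obtain distinct trivial words $u_y$, for $y\in Y$, of a common length.
The homomorphism $y\mapsto u_yv_y$ is injective, preserves values, and multiplies lengths by a constant $N$.
Take $R$ to be the image of $L$.
\end{proof}

\section{Walks on surface groups}\label{sec:surface}

Throughout this section,
\[
\Gamma=\langle a_1,b_1,\dots,a_g,b_g\mid[a_1,b_1]\cdots[a_g,b_g]\rangle,\qquad g\geq2,
\]
and $E$ is either $\Gamma$ or a central extension of $\Gamma$ by $\langle\zeta\rangle\cong\Z$.
Our goal is the following.

\begin{proposition}\label{prop:surface}
The group $E$ does not have property~\textup{(D)}.
\end{proposition}

We count walks which end on a fixed line and then return along it, giving weight $t$ to each step of the return.
Hyperbolic geometry makes the result meromorphic in $t$, and planarity produces infinitely many poles.
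Substituting for $t$ a rational function of $z$ then makes singularities accumulate at a point.

\subsection{Two cogrowth series}
Let $S$ consist of the $d=4g$ standard generators and inverses.
The Cayley graph of $\Gamma$ is the $1$-skeleton of a tiling of $\mathbb H^2$ by regular $d$-gons, on which $\Gamma$ acts by orientation-preserving isometries.
Edges are taken with both orientations.

Put $c=a_1$, and let $\chi\colon\Gamma\to\Z$ be the exponent sum of $c$.
Using $\chi$, we see that a path from $1$ to $c^k$ has at least $|k|$ edges.
The edges labelled $c$ through the vertices $c^k$ form a properly embedded line $\ell$.
Let $P$ be one of the two components of $\mathbb H^2\setminus\ell$; it is invariant under $c$.

Take coordinates $(s,\varrho)$ on $\mathbb H^2$ in which $\varrho$ is the signed distance from the axis of $c$, the element $c$ acts by $s\mapsto s+1$, and the metric is
\[
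\mathrm d\varrho^2+\kappa^2\cosh^2\!\varrho\ \mathrm ds^2 .
\]
For an oriented edge $e$, let $\sigma(e)$ be the increment of $s$ along $e$.
The function $\sigma$ is $c$-invariant.
The form $\mathrm ds$ has norm $1/(\kappa\cosh\varrho)$, all edges have equal length, and a bounded neighbourhood of the axis meets only finitely many $\langle c\rangle$-orbits of edges.
Hence, for every $\varepsilon>0$,
\begin{equation}\label{eq:decay}
|\sigma(e)|<\varepsilon\quad\text{for all but finitely many $\langle c\rangle$-orbits of edges $e$.}
\end{equation}

Given a function $\lambda$ on oriented edges, extend it additively to paths, and put
\[
p_k(z)=\sum_{\pi\colon1\to c^k}z^{\lambda(\pi)}\qquad(k\in\Z).
\]
Let $p_k^+(z)$ be the same sum over the paths whose second vertex lies in $P$.
Finally, put
\[
M=4d+2,\qquad t(z)=\frac{z}{1-Mz}.
\]

\begin{lemma}\label{lem:series}
There is a $c$-invariant function $\lambda\geq1$ on oriented edges, with integer sum along every path from $1$ to a power of $c$, such that $\Cog(E)$ contains both
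\[
f(z)=\sum_{k\geq0}p_k(z)\,t(z)^k\qquad\text{and}\qquad f^+(z)=\sum_{k\geq0}p_k^+(z)\,t(z)^k.
\]
\end{lemma}

\begin{proof}
Let $u$ be a new letter labelled $c^{-1}$, and let $I$ be a set of $M$ new letters labelled by the identity.
The language $uI^*$ has generating function $t(z)$.
If $E=\Gamma$, take $\lambda=1$ and $L=S^*(uI^*)^*$; then $C_L=f$.

Now let $E$ be a central extension.
Lift the generators $a_i,b_i$ to $E$, and lift their inverses to the inverses.
The relator then evaluates to a power of $\zeta$.
The form $\beta=\kappa\sinh\varrho\,\mathrm ds$ is $c$-invariant, has norm at most $1$, and is a primitive of the area form.
The label of a closed path is freely equal to a product of conjugates of the relator and its inverse.
By Stokes' theorem, its value in $E$ is therefore $\zeta^{\alpha\int\beta}$, where the constant $\alpha$ does not depend on the path.

Define $\omega(e)=\alpha\int_e\beta-\alpha'\chi(x)$, where $x$ is the label of $e$ and the constant $\alpha'$ is chosen so that $\omega$ vanishes on the edges of $\ell$.
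Then $\omega$ is bounded and $c$-invariant.
If $w$ labels a path $\pi$ from $1$ to $c^k$, then $wc^{-k}=\zeta^{\omega(\pi)}$ in $E$, and in particular $\omega(\pi)\in\Z$.

Choose an integer $B\geq\sup|\omega|$.
Label each letter of $S$ by its lift multiplied by $\zeta^{-B}$, and label $u$ by the lift of $c^{-1}$.
Add a letter $v$ labelled $\zeta$, and let $L=S^*(uI^*)^*v^*$.
Consider a word of $L$ made of $w\in S^*$, then $k$ blocks from $uI^*$, then $v^j$.
It is trivial if and only if $w$ labels a path $\pi$ from $1$ to $c^k$ and $j=B|w|-\omega(\pi)$.
This value of $j$ is a non-negative integer, and $|w|+j=\lambda(\pi)$ for $\lambda=1+B-\omega$.
Thus $C_L=f$.

In both cases, we obtain $f^+$ by requiring the word to begin with a letter of $S$ which leads from $1$ into $P$.
\end{proof}

We fix this $\lambda$.
An \emph{excursion} is a path with at least two edges whose endpoints lie on $\ell$ and whose other vertices lie in $P$.
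Let $h_k(z)$ be the sum of $z^{\lambda(\pi)}$ over the excursions from $1$ to $c^k$.
There are $d^n$ paths from $1$ with $n$ edges, so
\begin{equation}\label{eq:bound}
|p_k(z)|,\ |p_k^+(z)|,\ |h_k(z)|\ \leq\ 2\cdot4^{-|k|}\qquad\text{for }|z|<\tfrac1{4d}.
\end{equation}
For such $z$, and for $\frac14<|t|<4$, we may therefore define
\[
\Phi(z,t)=\sum_{k\in\Z}p_k(z)t^k,\quad
\Phi^+(z,t)=\sum_{k\in\Z}p_k^+(z)t^k,\quad
\Theta(z,t)=\sum_{k\in\Z}h_k(z)t^k.
\]
Cutting a path at its first return to $\ell$ gives
\begin{equation}\label{eq:return}
\Phi^+=\Theta\,\Phi.
\end{equation}

\subsection{Meromorphic continuation}
Put
\[
\Omega=\{z\mid\operatorname{Re}z>0,\ |z|<\tfrac1{4d}\},\qquad D=\{z\mid|1-Mz|<2|z|\}.
\]
Then $D$ is an open disc contained in $\Omega$.
It contains the pole $z_0=1/M$ of $t(z)$, and the point $z_1=1/(M+1)$ at which $t(z_1)=1$.

\begin{lemma}\label{lem:mero}
For each $z\in\Omega$, the functions $\Phi(z,\cdot)$ and $\Phi^+(z,\cdot)$ extend meromorphically to $\C\setminus\{0\}$.
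The functions $\Phi(z,t(z))$ and $\Phi^+(z,t(z))$ extend from a neighbourhood of $z_1$ to meromorphic functions $\Psi$ and $\Psi^+$ on $D\setminus\{z_0\}$.
For $z$ outside a closed discrete subset $Z$ of $D\setminus\{z_0\}$, the extensions of $\Phi(z,\cdot)$ and $\Phi^+(z,\cdot)$ are holomorphic at $t(z)$, with values $\Psi(z)$ and $\Psi^+(z)$.
\end{lemma}

\begin{proof}
Let $V$ be the vertex set of the quotient of the Cayley graph by $\langle c\rangle$, and let $o\in V$ be the image of $1$.
For $(z,\theta)\in\Omega\times\C$, define an operator on $\ell^2(V)$ by
\[
\big(A(z,\theta)\psi\big)(x)=\sum_{e\colon x\to y}z^{\lambda(e)}\exp(\theta\sigma(e))\,\psi(y),
\]
using the principal branch of $z^{\lambda(e)}$.
Every vertex has $d$ incoming and $d$ outgoing edges, so an operator of this shape has norm at most $d$ times the supremum of the moduli of its edge weights.
Hence $A$ is holomorphic and $\|A(z,0)\|<\frac14$.
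By~\eqref{eq:decay}, the difference $A(z,\theta)-A(z,0)$ is a norm limit of operators of finite rank.
Thus
\[
1-A(z,\theta)=\big(1-A(z,0)\big)\big(1-K(z,\theta)\big),
\]
where $K$ is a holomorphic family of compact operators with $K(z,0)=0$.

Define $A^+$ like $A$, but using only the edges which lead from $o$ into the image of $P$.
Wherever $1-A$ is invertible, consider the numbers
\begin{equation}\label{eq:entries}
\big((1-A)^{-1}\delta_o\big)(o)\qquad\text{and}\qquad\big(A^+(1-A)^{-1}\delta_o\big)(o).
\end{equation}
A closed path at $o$ lifts uniquely to a path from $1$ to some $c^k$, and $\sigma$ sums to $k$ along it.
So for $\theta$ near $0$, the Neumann series identifies~\eqref{eq:entries} with $\Phi(z,\exp\theta)$ and $\Phi^+(z,\exp\theta)$.

Adding $2\pi i$ to $\theta$ conjugates $A$ and $A^+$ by the operator of multiplication by $\exp(2\pi is)$, which is a well-defined function on $V$.
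Therefore the invertibility of $1-A$, and the numbers~\eqref{eq:entries}, depend only on $z$ and $t=\exp\theta$.

The first claim now follows from Lemma~\ref{lem:fredholm} applied to $\theta\mapsto K(z,\theta)$.
For the others, apply Lemma~\ref{lem:fredholm} to $z\mapsto K(z,\log t(z))$ on the universal cover of $D\setminus\{z_0\}$; this family vanishes at a point above $z_1$.
We take $Z$ to be the set where $1-A(z,\log t(z))$ is not invertible.
\end{proof}

\subsection{Total positivity}
In this subsection $z$ is real, with $0<z<1/(4d)$.

\begin{lemma}\label{lem:minors}
Let $1\leq i_1<\dots<i_r$ and $1\leq j_1<\dots<j_r$.
Then $\det\big(h_{i_a+j_b}(z)\big)_{a,b}$ is a convergent sum of powers of $z$, each with coefficient $1$, over an index set independent of $z$.
For every $r$, the index set is non-empty for some choice of the $i_a$ and $j_b$.
\end{lemma}

\begin{proof}
The total weight of the excursions from $c^{-i}$ to $c^j$ is $h_{i+j}(z)$.
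Apply Lemma~\ref{lem:fomin} to the graph formed by the vertices in $P$, the sources $u_a=c^{-i_a}$ and the sinks $v_b=c^{j_b}$.
For any tuple in the sum, the loop-erasures are pairwise disjoint arcs in the closed half-plane $\overline P$.
Their endpoints occur along $\ell$ in the order $u_r,\dots,u_1,v_1,\dots,v_r$.
This forces $\tau$ to be the identity, which proves the first claim.

For the second claim, we need $r$ pairwise disjoint simple excursions from negative powers of $c$ to positive powers of $c$.
By induction, it suffices to find one which avoids a given compact set $Q\ni1$.
The union of the tiles meeting $Q$ is compact, so some arc in $\overline P$ avoids this union and joins the two components of $\ell\setminus\{1\}$.
The tiles in $\overline P$ which meet this arc are disjoint from $Q$.
Their boundaries form a connected graph containing both a negative and a positive power of $c$.
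A shortest path in this graph from the negative powers to the positive powers is the required excursion.
\end{proof}

\begin{lemma}\label{lem:atoms}
There are continuous positive functions $x_1(z)>x_2(z)>\cdots$ and $m_1(z),m_2(z),\dots$ such that $x_r(z)\to0$ as $r\to\infty$, and
\begin{equation}\label{eq:poles}
\Theta(z,t)=\sum_{k\leq1}h_k(z)t^k+t^2\int\frac{\mathrm d\nu_z(x)}{1-xt}.
\end{equation}
Here $\nu_z$ is a positive measure of mass $h_2(z)$, equal to $\sum_{r}m_r(z)\delta_{x_r(z)}$ plus a possible atom at $0$.
The formula gives the meromorphic extension of $\Theta(z,\cdot)$ to $|t|>\frac14$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:minors}, all principal minors of the matrices $(h_{i+j})_{i,j\geq1}$ and $(h_{i+j+1})_{i,j\geq1}$ are non-negative, so both matrices are positive semidefinite.
By the solution of the Stieltjes moment problem, there is a positive measure $\nu_z$ on $[0,\infty)$ with
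\[
h_{k+2}(z)=\int x^k\,\mathrm d\nu_z(x)\qquad(k\geq0).
\]
It is supported in $[0,\frac14]$ by~\eqref{eq:bound}, and~\eqref{eq:poles} follows for $\frac14<|t|<4$.
Its support is infinite, since $(h_{i+j})$ has infinite rank by Lemma~\ref{lem:minors}.

As $\Phi(z,1)>0$, equation~\eqref{eq:return} and Lemma~\ref{lem:mero} show that $\Theta(z,\cdot)$ extends meromorphically to $\C\setminus\{0\}$.
The first sum in~\eqref{eq:poles} converges for $|t|>\frac14$, so the integral extends meromorphically to $\C$.
By Stieltjes inversion, the support of $\nu_z$ can accumulate only at $0$.
This defines $x_r(z)$ and $m_r(z)$.

It remains to prove continuity.
For $k\geq1$, the Cauchy--Binet and Vandermonde formulae give
\[
\Delta_{r,k}:=\det(h_{k+i+j})_{1\leq i,j\leq r}
=\sum_{n_1<\dots<n_r}\ \prod_{a}m_{n_a}x_{n_a}^k\prod_{a<b}(x_{n_a}-x_{n_b})^2.
\]
The sum is at least its first term and at most $(x_1\cdots x_r)^{k-1}\Delta_{r,1}$.
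Hence
\[
\log(x_1\cdots x_r)=\lim_{k\to\infty}\tfrac1k\log\Delta_{r,k}.
\]
By Lemma~\ref{lem:minors} and H\"older's inequality, $\log\Delta_{r,k}$ is a convex function of $\log z$.
The limit is therefore a finite convex function on an open interval, and so it is continuous.
Thus each $x_r$ is continuous.

The moments of $\nu_z$ are continuous in $z$, and so $\nu_z$ is weakly continuous.
Integrating a continuous function which equals $1$ near the $r$-th atom and vanishes near all other atoms shows that $m_r$ is continuous.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:surface}]
Suppose that $f$ and $f^+$ are both D-finite.
By~\eqref{eq:bound}, the series defining $f$ converges on a neighbourhood of $[0,z_1]$, and near $z_1$ we have
\[
f(z)=\Psi(z)-\sum_{k<0}p_k(z)\,t(z)^k.
\]
The last sum is holomorphic on all of $D$, since $1/t(z)$ is holomorphic there with modulus less than $2$.
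Lemma~\ref{lem:fuchs} now shows that $\Psi$ is meromorphic at $z_0$.
The same argument applies to $\Psi^+$.
As $\Psi(z_1)>0$, the function $\Psi$ is not identically zero.
So there is $z'\in(z_1,z_0)$ such that $\Psi$ and $\Psi^+$ have no poles, and $\Psi$ has no zeros, on $[z',z_0)$.

Choose $r\geq2$ with $x_r(z')t(z')<1$.
Since $x_r$ is continuous and positive at $z_0$, we have $x_r(z)t(z)\to\infty$ as $z\uparrow z_0$.
Hence $x_r(z^*)t(z^*)=1$ for some $z^*\in(z',z_0)$.

For $z\in[z',z_0)\setminus Z$, Lemma~\ref{lem:mero} and~\eqref{eq:return} show that $\Theta(z,\cdot)$ is holomorphic at $t(z)$, with value $\Psi^+(z)/\Psi(z)$.
In particular, $x_r(z)t(z)\neq1$ for such $z$.
Let $z\to z^*$ through these points.
By continuity of $x_{r-1}$ and $x_{r+1}$, all atoms of $\nu_z$ other than $x_r(z)$ stay a definite distance from $1/t(z)$.
Their total mass is bounded, so~\eqref{eq:poles} gives
\[
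\frac{\Psi^+(z)}{\Psi(z)}=\frac{t(z)^2\,m_r(z)}{1-x_r(z)t(z)}+O(1).
\]
The right-hand side is unbounded because $m_r(z^*)>0$, whereas the left-hand side is continuous at $z^*$.
Thus one of $f,f^+\in\Cog(E)$ is not D-finite.
\end{proof}

\section{Further obstructions}\label{sec:other}

The next lemma is an instance of the principle, due to Harris and Sibuya~\cite{HS}, that the reciprocal of a D-finite series is rarely D-finite.

\begin{lemma}\label{lem:flat}
Neither $\Z^2*\Z$ nor $F_2\times F_2$ has property~\textup{(D)}.
\end{lemma}

\begin{proof}
Each group contains a subgroup $A\cong\Z^2$ and an element $b$ such that, for $u_1,\dots,u_k\in A$,
\[
bu_1\,bu_2\cdots bu_k=b^j\quad\text{if and only if}\quad j=k\text{ and }u_1=\dots=u_k=1.
\]
For $\Z^2*\Z$, take the first factor and a generator of the second.
For $F_2\times F_2$ with $F_2=\langle x,y\rangle$, take $A=\langle(x,1),(1,x)\rangle$ and $b=(y,y)$.
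Let $Y$ consist of a basis of $A$ and its inverses, and let $L=(bY^*)^*(b^{-1})^*$.
Then
\[
C_L(z)=\frac1{1-z^2J(z)},\qquad J(z)=\sum_{k\geq0}\binom{2k}{k}^2z^{2k}.
\]

The series $J$ is a complete elliptic integral.
Near $\frac14$ it has the form $J_0(z)+J_1(z)\log(1-4z)$, with $J_0,J_1$ holomorphic and $J_1(\frac14)\neq0$.
Continuing $n$ times around $\frac14$ therefore turns $C_L$ into $1/(\alpha+n\beta)$, where $\alpha=1-z^2J$ and $\beta=-2\pi iz^2J_1$.
The ratio $\alpha/\beta$ is unbounded near $\frac14$, and hence not constant.
Since the rational functions $1/(w+n)$ are linearly independent, so are these continuations.
They cannot all satisfy one linear differential equation.
\end{proof}

\begin{lemma}\label{lem:acyl}
An acylindrically hyperbolic group with property~\textup{(D)} does not contain the fundamental group of any closed surface of non-positive Euler characteristic.
\end{lemma}

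\begin{proof}
Let $G$ be such a group.
By Proposition~\ref{prop:surface}, it suffices to exclude a subgroup $A\cong\Z^2$.
The quotient $G'$ of $G$ by its maximal finite normal subgroup is acylindrically hyperbolic and has no non-trivial finite normal subgroup~\cite[Theorem 2.24]{DGO}, \cite[Lemma 3.9]{MO}.
The group $A$ embeds in $G'$, and it has bounded orbits in every acylindrical action on a hyperbolic space~\cite[Theorem 1.1]{Osin}.

Abbott and Dahmani~\cite[Theorem 2.2]{AD} show that in this situation there is $b\in G'$ of infinite order with $\langle A,b\rangle=A*\langle b\rangle$.
Lifting $b$ gives a copy of $\Z^2*\Z$ in $G$, contrary to Lemma~\ref{lem:flat}.
\end{proof}

The last two lemmas use languages of the kind with which Gilman, Kropholler and Schleimer~\cite{GKS} showed that certain word problems are not semilinear.

\begin{lemma}\label{lem:amenable}
A finitely generated amenable group with property~\textup{(D)} is virtually abelian.
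\end{lemma}

\begin{proof}
By~\cite[Theorem 1.1]{BM}, a finitely generated amenable group whose ordinary cogrowth series is D-finite, for a symmetric generating set, is virtually nilpotent.
So it suffices to show that a torsion-free non-abelian nilpotent group does not have property~(D).

Choose a non-central element $a$ in the second centre, and $b$ with $\zeta=aba^{-1}b^{-1}\neq1$.
Then $\zeta$ is central and has infinite order.
Let $L$ consist of the words $a^ib^ja^{-k}b^{-l}\zeta^{-n}$ with $i,j,k,l\geq1$ and $n\geq0$.
Taking commutators with $a$ and $b$, we see that such a word is trivial exactly when $k=i$, $l=j$ and $n=ij$.
Thus
\[
C_L(z)=\sum_{i,j\geq1}z^{(i+2)(j+2)-4}.
\]
The coefficient of $z^n$ differs by at most $4$ from the number of divisors of $n+4$, so it is unbounded and $o(n)$.
If $C_L$ were D-finite, then it would be rational by the P\'olya--Carlson theorem.
However, a rational series with coefficients $o(n)$ has no poles inside the unit circle and only simple poles on it, so its coefficients are bounded.
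\end{proof}

\begin{lemma}\label{lem:fbc}
If $k\geq2$ and $G=F_k\rtimes_\phi\Z$ does not contain $\Z^2$, then $G$ does not have property~\textup{(D)}.
\end{lemma}

\begin{proof}
The automorphism $\phi$ has no non-trivial periodic conjugacy class.
By Brinkmann~\cite{Brinkmann}, there are $N\geq1$ and $\mu>1$ such that $\mu|w|\leq\max(|\phi^N(w)|,|\phi^{-N}(w)|)$ for all $w\in F_k$.
Fix a generator $a$.
By induction, one of $\psi=\phi^{\pm N}$ satisfies $|\psi^{j+1}(a)|\geq\mu|\psi^j(a)|$ for all $j\geq0$.

Let $b\in G\setminus F_k$ act on $F_k$ by $\psi$.
Let $L$ consist of the words $b^jab^{-l}w$, where $j,l\geq0$ and $w$ is freely reduced.
Then $C_L(z)=\sum_{j\geq0}z^{2j+1+|\psi^j(a)|}$.
Its coefficients have arbitrarily long runs of zeros but do not vanish eventually.
So they satisfy no linear recurrence with polynomial coefficients.
\end{proof}

\section{Main theorems}\label{sec:main}

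We begin with the positive result.
The proof follows the strategy of~\cite{Bishop}, but records the abelian coordinates directly, as was done for particular presentations in~\cite{ERRW,AER}.

\ThmC*

\begin{proof}
If $G$ is virtually abelian, then we may assume that $m=0$, since rewriting $\Z^n\times F_1$ as $\Z^{n+1}$ does not change $r$.
By Lemma~\ref{lem:index}, we have $C_R=C_L$ for a regular language $L\subseteq Y^*$ labelled in $\Z^n\times F_m$.
Write $\pi_1(w),\dots,\pi_n(w)\in\Z$ and $\pi_F(w)\in F_m$ for the coordinates of $\overline w$.

Choose $N\geq1$ with $|\pi_i(y)|\leq N$ for all $i$ and all $y\in Y$.
Apply the construction of Lemma~\ref{lem:index} to the subgroup $(N\Z)^n\times F_m$, with transversal $\{0,\dots,N-1\}^n$.
The new labels have abelian coordinates in $\{-N,0,N\}$.
After rescaling, we may therefore assume that $\pi_i(y)\in\{-1,0,1\}$ for all $i$ and $y$.
Put
\[
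a(z,x_1,\dots,x_n)=\sum_{w\in L,\ \pi_F(w)=1}z^{|w|}\prod_{i=1}^nx_i^{|w|+\pi_i(w)}.
\]
The diagonal of $a$ is $C_R$.
Moreover, $a$ arises from the language $L\cap\pi_F^{-1}(1)$ by substituting a non-constant monomial for each letter.

If $m=0$, then this language is regular, so $a$ is $\N$-rational, and it has $r+1$ variables.
If $m\geq1$, then the language is deterministic context-free, so $a$ is algebraic (see~\cite{CS,MS} and~\cite[\S4]{Bishop}).
Lemma~\ref{lem:DL} gives a rational series $b$ in $n+2=r+1$ variables with
\[
[z^k]\,C_R=[z^kx_1^k\cdots x_n^k\,y^{(n+1)k}]\,b.
\]
Lemma~\ref{lem:section} converts this into the diagonal of a rational series in the same variables.

For the lower bound we may assume that $r\geq1$.
The group $G$ contains $\Z^r$, and counting closed walks with steps in $\{\pm1\}^r$ shows that $\sum_k\binom{2k}{k}^rz^{2k}\in\Cog(G)$.
By Lemma~\ref{lem:alphabet}, some $C_R$ equals $\sum_k\binom{2k}{k}^rz^{qk}$ with $q\geq1$.
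Suppose that it is the diagonal of a rational series in at most $r$ variables.
By Lemma~\ref{lem:section}, so is $\sum_k\binom{2k}{k}^rz^k$.
Rescaling one variable by $4^{-r}$ contradicts Lemma~\ref{lem:HKM}.
\end{proof}

\ThmB*

\begin{proof}
By Proposition~\ref{prop:surface} and Lemmas~\ref{lem:flat} and~\ref{lem:amenable}, the given subgroup does not have property~(D).
Now apply Lemmas~\ref{lem:index} and~\ref{lem:alphabet}.
\end{proof}

It remains to combine these obstructions with the structure theory of each class.

\ThmA*

\begin{proof}
Theorem~\ref{thm:C} shows that (1) implies (2), and (2) implies (3).
Assume (3), and suppose that $G$ is infinite.
By Lemma~\ref{lem:alphabet}, $G$ has property~(D), and hence so does every subgroup.
We deduce (1) in each case.

\smallskip\emph{Amenable groups.}
This is Lemma~\ref{lem:amenable}.

\smallskip\emph{$3$-manifold groups.}
We refer to~\cite{AFW} for the standard facts used here.
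Passing to a subgroup of index at most $2$ and taking a compact core, we may assume that $G$ is the fundamental group of a compact orientable $3$-manifold.
By the prime decomposition and the loop theorem, $G$ is a free product of finite groups, copies of $\Z$, and infinite groups $\pi_1(N)$ with $N$ compact, orientable, irreducible and with incompressible boundary.
If there is no factor of the last kind, then $G$ is virtually free.

Otherwise, consider such an $N$.
By Proposition~\ref{prop:surface}, it has no boundary component of genus at least $2$.
Nor is it closed and hyperbolic, since $\pi_1(N)$ would then contain a hyperbolic surface group by Kahn and Markovic~\cite{KM}.
So, by geometrisation, $\pi_1(N)$ contains $\Z^2$.
Lemma~\ref{lem:flat} rules out any other non-trivial free factor, and Lemma~\ref{lem:acyl} shows that $G=\pi_1(N)$ is not acylindrically hyperbolic.

By~\cite[Corollary 2.9]{MO}, either $G$ is virtually polycyclic, and hence amenable, or $N$ is Seifert fibred.
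In the latter case, $N$ is finitely covered by an orientable circle bundle over a compact orientable surface.
If the surface has boundary, then $G$ is virtually $\Z\times F_m$.
If it is closed of genus at most $1$, then $G$ is amenable.
Higher genus is excluded by Proposition~\ref{prop:surface}.

\smallskip\emph{Coxeter groups.}
Write $G$ as a direct product of irreducible Coxeter groups.
The finite and affine factors are virtually abelian.
Every other factor is acylindrically hyperbolic~\cite{CF,Sisto}, and so contains $F_2$.
By Lemma~\ref{lem:flat}, there is at most one such factor.
Gordon, Long and Reid~\cite{GLR} proved that a Coxeter group is either virtually free or contains the fundamental group of a closed orientable surface of positive genus.
By Lemma~\ref{lem:acyl}, this factor is virtually free.

\smallskip\emph{Artin groups.}
By Crisp and Paris~\cite{CP}, the squares of the standard generators generate a right-angled Artin group, in which $x^2$ and $y^2$ commute exactly when $m_{xy}=2$.
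Thus every irreducible factor of rank at least $2$ contains $F_2$.
By Lemma~\ref{lem:flat}, either $G$ is free abelian or $G=\Z^n\times H$ with $H$ irreducible of rank at least $2$.

If some label of $H$ equals $2$, then its Coxeter graph has two vertices at distance $2$.
This gives generators $x,y,w$ with $m_{xy}=2$ and $m_{xw},m_{yw}\geq3$.
Their squares generate $\Z^2*\Z$, which is impossible.
So all labels of $H$ are at least $3$.
If they are all infinite, then $H$ is free.
If some label is finite and $H$ has rank $2$, then $H$ is virtually $\Z\times F_m$.
In the remaining case, $H$ contains $\Z^2$ and is irreducible, two-dimensional and of rank at least $3$.
Such an Artin group is acylindrically hyperbolic by Vaskou~\cite{Vaskou}, contrary to Lemma~\ref{lem:acyl}.

\smallskip\emph{Limit groups.}
A non-abelian limit group is hyperbolic relative to abelian subgroups~\cite{Dahmani}, and hence acylindrically hyperbolic.
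If it is not free, then it contains the fundamental group of a closed surface of non-positive Euler characteristic, by Wilton~\cite{Wilton}.
So Lemma~\ref{lem:acyl} shows that $G$ is free or abelian.

\smallskip\emph{Free-by-cyclic groups.}
Let $G=F_k\rtimes_\phi\Z$.
If $k\leq1$, or if $\phi$ has finite order in $\operatorname{Out}(F_k)$, then $G$ is virtually $\Z\times F_k$.
Otherwise $G$ is acylindrically hyperbolic by Genevois and Horbez~\cite{GH}.
It then contains no $\Z^2$ by Lemma~\ref{lem:acyl}, which contradicts Lemma~\ref{lem:fbc}.
\end{proof}

\begin{corollary}\label{cor:alg}
Let $G$ and $X$ be as in Theorem~\ref{thm:A}.
Then $C_R(z)$ is algebraic for every regular $R\subseteq X^*$ if and only if $G$ is virtually free.
\end{corollary}

\begin{proof}
Sufficiency is classical~\cite{CS,MS}.
If every $C_R$ is algebraic, then every $C_R$ is a diagonal in two variables by Lemma~\ref{lem:DL}.
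By Theorem~\ref{thm:A}, $G$ is virtually $\Z^n\times F_m$, and Theorem~\ref{thm:C} gives $r\leq1$.
Thus $G$ is virtually free.
\end{proof}

\end{document}
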